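\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{Exact Laws of Structural Tendencies\\ in Adaptive Growth of Functioning Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Structural tendencies are statistical regularities of networks that grow under an adaptive condition. Changes are accepted mostly near the outputs, additions prevail there while removals prevail deeper, and the historical order of nodes follows their functional order. These tendencies have been known from simulation. We prove them for a class of growing networks with $s$ signal variants and fixed (quenched) random node functions. The basis is a balance identity, which implies that, after a renaming of signals, the terminal part of the evolved network is asymptotically a random network. For a serial aggregate of automata with $m$ outputs and $s\ge3$, the acceptance probability of an addition at depth $xm$ tends to an explicit function which decays at the rate $\kappa=(s-2)/(s-1)$. Up to time $T$ additions prevail down to depth $(m/\kappa)\log T$ and removals below it, and the growth saturates at an explicit size. The rank correlation of historical and functional order tends to 1 when additions bear a cost and to 0 when they do not. For the aggregate with feedbacks the acceptance probability at depth $D$ is asymptotically proportional to $s^{-D}$. Our rules of change differ from the simulated ones in ways listed in the Introduction.
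\end{abstract}

\section{Introduction}

In this article we derive the structural tendencies of adaptive evolution as theorems. Gecow \cite{G08} let networks of Kauffman type \cite{K69} with $s$ signal variants grow by random additions and removals of nodes. He kept only those changes which did not lower a fitness defined on $m$ external outputs. His simulations showed three regularities, connected with the depth $D$ of a change below the outputs. Shallow changes are accepted more often than deep ones (terminal modifications). Additions outnumber removals at small depth, and the opposite holds at large depth (terminal predominance of additions and simplification of early parts). Finally, the order in which the nodes were added resembles the order in which they act, which is the network form of recapitulation. Ref.~\cite{G08} leaves the mathematical description of these effects open. Its sequel \cite{G10} treats the underlying damage spreading by annealed approximation and simulation.

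The idea that early stages are conserved because more depends on them is older. It is Riedl's burden \cite{Riedl} and Wimsatt's generative entrenchment \cite{Wimsatt}. More recent network models of the evolution of development \cite{Akh,KK} are studied numerically. Damage in a network drawn at random has been calculated since Derrida and Pomeau \cite{DP}, also for many signal variants \cite{SLK} and for circuits made of independent random stages \cite{NR}. Such calculations do not apply directly to an evolving network. Each of its node functions has passed selection, and is used again in later trials. We know of no earlier proof of the three tendencies for such a process.

In the first step we calculate the acceptance probability in a random network. In the second step we show that the adaptive process has asymptotically the same acceptance probability, with an explicit error bound (Theorem~\ref{t1}). The process is irreversible, and detailed balance is replaced by a pairwise balance of the kind known for driven lattice gases \cite{SRB}. We combine it with the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. In the third step we obtain the three tendencies and the law of growth, with their constants (Theorem~\ref{t2}). We then find two limits of their validity (Theorem~\ref{t3}), and extend the law of terminal modifications to networks with feedbacks (Theorem~\ref{t4}).

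We keep the main elements of Ref.~\cite{G08}: two-input nodes with fixed random tables, changes proposed with no preference for any depth, fitness on the outputs, and the cost of additions. Our rules differ in four points.
\begin{enumerate}
\item A new node alters the current signal on only one of its two links. Ref.~\cite{G08} does this for Kauffman networks, but not for aggregates.
\item The ideal vector is drawn anew for each trial, at a constant fitness.
\item A removal is the mirror image of an addition, so the signal it disturbs takes a random value. Removal trials are rare.
\item Without feedbacks we require the functional order to be total. With feedbacks the wiring is unrestricted, but large avalanches are lethal by definition and there are no removals.
\end{enumerate}
We do not prove the growth reported in Ref.~\cite{G08} for equally frequent additions and removals, nor the results for its scale-free and single-scale growth rules.

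\section{Networks, Changes and Adaptive Condition}

Signals take values in $\Z_s$, $s\ge2$. Put $p=(s-1)/s$ and $\bar p=1/s$. In an aggregate of automata each node has two inputs, two outputs and a table $\Z_s^2\to\Z_s^2$. The coefficient of damage propagation is $w=2p$, so $w>1$ exactly when $s\ge3$. The nodes sit on $m\ge2$ wires, which lead from constant external inputs to the external outputs.

In a \emph{serial aggregate} the nodes act one after another. Each acts on wire 0, the \emph{spine}, and on one of the $M=m-1$ side wires. Up to the naming of inputs and outputs, these are all the aggregates without feedbacks whose functional order is total.

Regard a node as a map $f$ of $G=\Z_s^m$. If its current input is $x$, we describe it by its \emph{centred table} $F(v)=f(x+v)-f(x)$. A uniformly random table gives a uniformly random centred table, independent of the current output $f(x)$. When the input changes by $u$, the table $f$ stays the same and $F$ becomes
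\[
F^u(v)=F(u+v)-F(u).
\]

It is convenient to be more general. A \emph{stage} is a map $F:G\to G$ with $F(0)=0$. A network is a word $W=F_1\dots F_N$, with $F_N$ next to the outputs. We fix a law $\mu$ of stages and a law $\eta$ of initial damage on $G$, such that
\begin{equation}\label{inv}
\mu(F^u)=\mu(F),\qquad \eta(-\xi)=\eta(\xi)
\end{equation}
for all $F,u,\xi$. Only stages with $\mu(F)>0$ are used. We put $\mu(W)=\prod_i\mu(F_i)$, which is a probability on the words of each length.

For the serial aggregate a stage is one node, with a uniform side wire and a uniform centred table, and $\eta$ is uniform on the spine coordinate. Condition (\ref{inv}) also holds if a stage is a whole level of Kauffman nodes with independent uniform tables and any random wiring.

For a word $Y=F_1\dots F_D$ and $\xi\in G$ put $u_0=\xi$ and $u_i=F_i(u_{i-1})$. Define
\[
Y^\xi=F_1^{u_0}\dots F_D^{u_{D-1}},\qquad
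L(\xi,Y)=\text{number of nonzero coordinates of }u_D .
\]
Thus $L$ is the number of changed outputs. The two changes at depth $D=|Y|$ are
\[
\text{addition: } XY\to XFY^\xi,\qquad
\text{removal: } XFY\to XY^\xi ,
\]
where $\xi$ has law $\eta$ and an added $F$ independently has law $\mu$. In the serial aggregate an addition inserts a node whose table is uniform among those that pass the current side signal. A removal deletes a node, keeps the side signal and makes the spine signal random. The constant offsets which this requires on the rejoined links are absorbed in the tables or outputs that follow.

In each trial the ideal vector is uniform among those which agree with the outputs in $b$ places, $1\le b<m$. Let $A_+(L)$ be the probability that changing $L$ outputs raises the fitness, and $A_-(L)$ the probability that it does not lower it. Following the cost rule of Ref.~\cite{G08}, an addition is accepted with probability $A_+(L)$ and a removal with probability $A_-(L)$. Note that $A_+(0)=0$ and $A_-(0)=1$.

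Time is continuous. Each of the $N+1$ gaps receives addition trials at rate 1, and each stage receives removal trials at rate $\delta\ge0$. The process starts from the empty word $\emptyset$. Its law at time $t$ is $P_t$, its size is $N_t$, and its transition rates are $\Gamma(V,W)$. The size is dominated by a pure birth process, so $\Pr(N_t\ge n)\le(1-e^{-t})^n$.

Define
\[
\alpha_\pm(Y)=\sum_\xi\eta(\xi)A_\pm(L(\xi,Y)),\qquad
a_\pm(D)=\sum_{|Y|=D}\mu(Y)\alpha_\pm(Y).
\]
These are the acceptance probabilities in a given network and in a random one. We assume that $a_0=a_+(0)>0$. For the serial aggregate $a_0=(1-b/m)/s$.

The quantities to be found are $J_+(D)$ and $J_-(D)$, the mean numbers of accepted additions and removals at depth $D$ during $[0,T]$, divided by $T$. Since trials have rate 1, $J_+(D)$ is the time average of the tendency $P(a|D)$ of Ref.~\cite{G08}.

\section{Damage Propagation in a Random Serial Aggregate}

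Let $L_D=L(\xi,Y)$, where $Y$ consists of $D$ independent random nodes. The damage is a Markov chain $(\sigma,r)$, where $\sigma\in\{0,1\}$ tells whether the spine is damaged and $r$ counts the damaged side wires. So $L=\sigma+r$. The next node meets a damaged side wire with probability $r/M$. If at least one of its inputs is damaged, its two outputs are damaged independently with probability $p$ each.

Damage entering a node starts a \emph{burst}, which lasts until the spine is clean again. If the burst meets only clean side wires, the number it damages has a generating function $g$ with $g=(\bar p+pz)(\bar p+pg)$. Thus
\[
g(z)=\frac{\bar p(\bar p+pz)}{1-p(\bar p+pz)} .
\]
The fixed points of $g$ are 1 and $q=(s-1)^{-2}$. We have $\bar p+pq=g'(q)=1/(s-1)$, and we put
\[
\kappa=1-g'(q)=\frac{s-2}{s-1}.
\]

Let $Z_x$ be the continuous-time branching process with unit rate and offspring generating function $g$, started from one burst with probability $p$ and from 0 otherwise. By the backward equation \cite{AN},
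\[
\E z^{Z_x}=\bar p+p\,g(\Phi_x(z)),\qquad
\partial_x\Phi_x=g(\Phi_x)-\Phi_x,\quad \Phi_0(z)=z .
\]
Let $\epsilon_1,\epsilon_2,\dots$ be independent of $Z_x$ and of each other. They equal $-1$ with probability $\beta$, $+1$ with probability $(1-\beta)/(s-1)$, and 0 otherwise. Define
\[
\varphi_+(x)=\Pr(\epsilon_1+\dots+\epsilon_{Z_x}>0),\qquad
\varphi_-(x)=\Pr(\epsilon_1+\dots+\epsilon_{Z_x}\ge0).
\]
Below, $c$ and $C$ denote positive constants which may change from line to line.

\begin{lemma}\label{l1}
For all $s,m\ge2$,
\begin{equation}\label{die}
\Pr(L_D>0)\le\bigl(1-(es^2)^{-M}\bigr)^{\lfloor D/M\rfloor}.
\end{equation}
Now let $s\ge3$, $m\to\infty$, $b/m\to\beta\in(1/s,1)$ and $0<\kappa_1<\kappa<\kappa_2$. Then $a_\pm(\lfloor xm\rfloor)\to\varphi_\pm(x)$ for each $x>0$. There are $c,c_0,C>0$ such that, for large $m$ and all $0\le i\le D$,
\begin{gather}
ce^{-\kappa_2D/m}\le a_+(D)\le\E[A_-(L_D);L_D>0]\le Ce^{-\kappa_1D/m}+e^{-c_0m},\label{rate}\\
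\Pr(L_i>0,\ L_D=0)\le Ce^{-\kappa_1i/m}+(D+1)e^{-c_0m}.\label{late}
\end{gather}
\end{lemma}

\begin{proof}
With probability at least $(M!/M^M)s^{-2M}\ge(es^2)^{-M}$, the next $M$ nodes use all side wires and have only clean outputs. This gives (\ref{die}).

The length of a burst is geometric with mean $s$. While $r$ is bounded, a burst meets an already damaged side wire with probability $O(1/m)$. Between bursts each damaged side wire is met with probability $1/M$ per node. On the scale $x=D/m$ the bursts are therefore instantaneous and independent in the limit, and the state at $D=\lfloor xm\rfloor$ converges in law to $(0,Z_x)$. For fixed $L$, the contributions of the changed outputs to the fitness converge to $\epsilon_1,\dots,\epsilon_L$. This gives the limits $\varphi_\pm$.

\emph{Lower bound in} (\ref{rate}). The probability $\pi_D$ of going from $(0,1)$ to $(0,1)$ in $D$ steps is supermultiplicative, and $\pi_D\ge(1-1/M)^D$. As above,
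\[
\pi_{\lfloor xm\rfloor}\to\Phi_x'(0)=\exp\int_0^x\bigl(g'(\Phi_y(0))-1\bigr)\,dy .
\]
The right side is $e^{-\kappa x+o(x)}$, because $\Phi_y(0)\to q$. Fix $x$ so large that it exceeds $e^{-\kappa_2x}$, and cut $D$ into blocks of length $\lfloor xm\rfloor$. We obtain $\pi_D\ge ce^{-\kappa_2D/m}$. The chain is in $(0,1)$ after its first step with probability $p^2\bar p$, and both $A_+(1)$ and $a_0$ are bounded below. The bound follows.

\emph{Upper bounds.} The changed outputs are a sample without replacement. Markov's and Maclaurin's inequalities give, for $\lambda>1$,
\[
A_-(L)\le\Bigl[\frac{b}{m\lambda}+\Bigl(1-\frac bm\Bigr)\Bigl(1+\frac{\lambda-1}{s-1}\Bigr)\Bigr]^L .
\]
Since $\beta>1/s$, the limit of the bracket is below 1 for $\lambda$ close to 1. So we can fix $z\in(q,1)$ with $A_-(L)\le z^L$ for large $m$.

Let $\Pi$ be the transition operator of the chain. Put $h=(\bar p+pz)^2<z$ and $c_1=1-h/z$. Direct calculation gives
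\[
\Pi z^L=z^L\Bigl(1-\frac{c_1r}M\Bigr)\quad(\sigma=0),\qquad
\Pi z^L=z^L\,\frac hz\Bigl(1+\frac{r(1-z)}{Mz}\Bigr)\quad(\sigma=1).
\]
Treating $r\le c_2M$ and $r>c_2M$ separately, with $c_2$ small, we find for $\sigma=1$
\[
\Pi z^L\le(1-c_2)z^L+\theta,\qquad \theta=z^{c_2M-1}.
\]
The corresponding upper bounds hold for $\zeta=z^L\mathbf 1_{L>0}$ as well.

To get the sharp rate we need a second function. The equation for $g$ gives, for any $y\in(0,1)$,
\[
M(\Pi-1)\bigl[g(y)^\sigma y^r\bigr]=ry^{r-1}\bigl(g(y)-y\,g(y)^\sigma\bigr).
\]
Let $\psi\ge0$ be the derivative of $g(y)^\sigma y^r$ at $y=q$. For $\sigma=0$ we have $\psi=rq^{r-1}$ and $M(\Pi-1)\psi=-\kappa\psi$. For $\sigma=1$ we have $M(\Pi-1)\psi+\kappa\psi\le C(1+r)^2q^r\le Cz^L$.

Put $\Psi=\psi+\rho\zeta$. For $\sigma=0$ and $r\ge1$,
\[
M(\Pi-1)\Psi+\kappa_1\Psi\le-(\kappa-\kappa_1)rq^{r-1}+\rho(\kappa_1-c_1r)z^r .
\]
This is nonpositive for a small fixed $\rho>0$, since the last term is positive for only finitely many $r$. For $\sigma=1$ the left side is at most $(C+\rho\kappa_1-\rho c_2M)z^L+\rho M\theta$, which is at most $\rho M\theta$ for large $m$. Hence $\Pi\Psi\le(1-\kappa_1/M)\Psi+\rho\theta$ in every state. Iteration gives
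\[
\E[z^{L_D};L_D>0]\le Ce^{-\kappa_1D/m}+M\theta/\kappa_1 ,
\]
which proves (\ref{rate}). Finally, $\Pi z^L\le z^L+\theta$ in every state, so the left side of (\ref{late}) is at most $\E[z^{L_i};L_i>0]+D\theta$.
\end{proof}

As $x\to\infty$ we have $\Pr(Z_x=0)\to\bar p+pq$. Lemma~\ref{l1} therefore gives
\begin{equation}\label{prof}
\varphi_+(x)=e^{-\kappa x+o(x)},\qquad \varphi_-(x)\to\frac1{s-1}.
\end{equation}
Applying (\ref{late}) with $i=\lfloor xm\rfloor$ and $x$ large, we also obtain
\begin{equation}\label{chi}
\Pr(L_D=0)\to\frac1{s-1}\quad\text{if } D/m\to\infty \text{ and } De^{-c_0m}\to0 .
\end{equation}

\section{Adaptive Process Compared with a Random Network}

In this section $\mu$ and $\eta$ are any laws satisfying (\ref{inv}), and $A_\pm$ are any functions with values in $[0,1]$ for which $a_0>0$.

\begin{lemma}\label{l2}
For every word $W$,
\[
\sum_V\mu(V)\Gamma(V,W)-\mu(W)\sum_V\Gamma(W,V)=\mu(W)\bigl[\delta\alpha_-(W)-\alpha_+(W)\bigr].
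\]
\end{lemma}

\begin{proof}
We have $F^u(-u)=-F(u)$ and $(F^u)^{-u}=F$. So the damage $-\xi$ passes through $Y^\xi$ as $-u_0,\dots,-u_D$. It follows that $(\xi,Y)\mapsto(-\xi,Y^\xi)$ is an involution which preserves $L$. By (\ref{inv}) it also preserves $\eta(\xi)\mu(Y)$.

Let $W_D$ be the word of the last $D$ stages of $W$, and let $N=|W|$. The additions at depth $D<N$ which produce $W=XFW_D$ start from the words $XW_D^{-\xi}$. By the involution their total flow is $\mu(W)\alpha_+(W_D)$. Additions leave $W$ with flow $\mu(W)\alpha_+(W_D)$ for each $D\le N$. All terms cancel except the outgoing one with $D=N$.

The removals at depth $D\le N$ which produce $W=XW_D$ start from the words $XFW_D^{-\xi}$. Summed over $F$ and $\xi$, their flow is $\delta\mu(W)\alpha_-(W_D)$. Removals leave $W$ with the same flow for each $D<N$. Only the incoming term with $D=N$ remains.
\end{proof}

Thus a random network is in balance everywhere except at its inputs. Selection biases the table entries that are in current use, but centring removes this bias.

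Let $\bar P=T^{-1}\int_0^TP_t\,dt$ and put
\[
Q=\sum_{D\ge0}(D^2+1)a_+(D),\qquad
\omega^2=\frac1{a_0}\Bigl(2\delta+\frac1T\log\frac{9(T+1)^2Q}{a_0}\Bigr).
\]

\begin{theorem}\label{t1}
For every $W$ and $T$,
\begin{equation}\label{dom}
\int_0^TP_t(W)\,dt\le e^{\delta T}\mu(W)/a_0 .
\end{equation}
Suppose $Q<\infty$. Let $\phi$ be a function of the last $\ell$ stages with values in $[0,1]$, equal to 0 on shorter words. Then
$\bigl|(\E_{\bar P}\phi)^{1/2}-(\E_\mu\phi)^{1/2}\bigr|\le\ell\omega$.
In particular,
\begin{equation}\label{flux}
\bigl|\sqrt{J_+(D)}-\sqrt{a_+(D)}\bigr|\le D\omega,\qquad
\bigl|\sqrt{J_-(D)/\delta}-\sqrt{a_-(D)}\bigr|\le(D+1)\omega,
\end{equation}
the second inequality being for $\delta>0$.
\end{theorem}

\begin{proof}
\emph{Domination.} The function $O(W)=\int_0^\infty e^{-\delta t}P_t(W)\,dt$ is a sum over paths. Hence it is the least nonnegative solution of
\[
\Bigl(\delta+\sum_V\Gamma(W,V)\Bigr)O(W)\ge\mathbf 1_{W=\emptyset}+\sum_VO(V)\Gamma(V,W).
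\]
By Lemma~\ref{l2} and $\alpha_+(\emptyset)=a_0$, the function $\mu/a_0$ is also a solution. This gives (\ref{dom}). It follows that
\begin{equation}\label{count}
\E\,\#\{\text{additions at size $n$ and depth $D$ up to time }T\}\le e^{\delta T}a_+(D)/a_0 .
\end{equation}

\emph{Size.} Let $\nu<\infty$ be the mean number of additions up to time $T$, and let $B=e^{\delta T}Q/a_0\ge1$. By (\ref{count}), additions with $D\ge\sqrt n$ contribute at most $B$. The others occur at a rate at most $\sqrt{N_t}+1$, and $\E\sqrt{N_t}\le\sqrt\nu$. So $\nu\le T(\sqrt\nu+1)+B$, which gives
\[
1+\E N_T\le1+\nu\le3(T+1)^2B .
\]

\emph{Entropy.} Put $f=P_t/\mu$ and $H_t=\sum_WP_t(W)\log f(W)$. The inequality $x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$ gives
\begin{equation}\label{ent}
\frac{dH_t}{dt}\le\sum_{V,W}\mu(V)\Gamma(V,W)\Bigl[f(W)-f(V)-\bigl(\sqrt{f(W)}-\sqrt{f(V)}\bigr)^2\Bigr].
\end{equation}
To justify the differentiation, sum first over words of length at most $n$. The boundary terms are at most $Cn^2\Pr(N_t\ge n)^{1/2}$, because $\log f\le Cn$ and $f\log(1/f)\le\sqrt f$. They vanish as $n\to\infty$, uniformly for $t\le T$.

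By Lemma~\ref{l2}, the terms $f(W)-f(V)$ in (\ref{ent}) add up to at most $\delta-a_0P_t(\emptyset)$. Among the squares we keep only those of additions at depth 0. These lead from $V$ to $VF$ at rate $a_0\mu(F)$. Let $U$ append an independent random stage, so that $(UP)(VF)=P(V)\mu(F)$ and $(UP)(\emptyset)=0$. Let $d(P,P')=\|\sqrt P-\sqrt{P'}\|_2$. We obtain
\[
\frac{dH_t}{dt}\le\delta-a_0\,d(P_t,UP_t)^2 .
\]

Now $H_0=0$. Since $\mu$ has mass one on each length, $H_T$ is at least minus the Shannon entropy of $N_T$. That entropy is at most $1+\log(1+\E N_T)$. Integrating, and using the joint convexity of $d^2$, we get $d(\bar P,U\bar P)\le\omega$.

The map $U$ preserves $d$, so $d(\bar P,U^\ell\bar P)\le\ell\omega$. Under $U^\ell\bar P$ the last $\ell$ stages are independent with law $\mu$. The triangle inequality for the vectors $(\phi\bar P)^{1/2}$ and $(\phi\,U^\ell\bar P)^{1/2}$ proves the claim on $\phi$. Taking $\phi=\alpha_+(W_D)$ with $\ell=D$, and $\phi=\alpha_-(W_D)$ with $\ell=D+1$, gives (\ref{flux}).
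\end{proof}

\section{Terminal Modifications, Predominance of Additions and Growth}

We return to the serial aggregate. Call a pair of nodes inverted if the younger one acts before the older one. If $N$ nodes contain $I$ inverted pairs, Kendall's rank correlation of historical and functional order is
\[
\mathcal K=1-\frac{4I}{N(N-1)} .
\]
The relative order of two nodes never changes. A node added at depth $D$ is inverted with exactly the $D$ older nodes that are then above it. So $I$ is at most the sum of the birth depths of the surviving nodes, with equality if there are no removals.

\begin{theorem}\label{t2}
Fix $s\ge3$, $\beta\in(1/s,1)$, $\tau>0$ and $\varepsilon\in(0,1)$. There are $c_*,C_*>0$ with the following property. Let $m\to\infty$ with $b/m\to\beta$, $m^{C_*}\le T\le e^{c_*m}$ and $\delta=\tau/T$. Put
\[
D^*=\frac{s-1}{s-2}\,m\log T .
\]
\begin{enumerate}
\item[(a)] Terminal modifications. Uniformly for $D\le(1-\varepsilon)D^*$, we have $J_+(D)/a_+(D)\to1$ and $J_-(D)/(\delta a_-(D))\to1$. In particular, $J_+(\lfloor xm\rfloor)\to\varphi_+(x)$ for each $x>0$.
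\item[(b)] Predominance of additions and simplification of early parts. The ratio $J_+(D)/J_-(D)$ tends to $\infty$ uniformly for $D\le(1-\varepsilon)D^*$. It tends to $0$ uniformly for $(1+\varepsilon)D^*\le D\le c_*T$.
\item[(c)] Recapitulation. With probability tending to 1, no addition deeper than $(1+\varepsilon)D^*$ is accepted up to time $T$, the size $N_T$ is at least $c_*T$, and
\[
\mathcal K\ge1-\frac{4(1+\varepsilon)D^*}{N_T-1}=1-o(1).
\]
\item[(d)] Growth. With $v=\int_0^\infty\varphi_+(x)\,dx$, we have $\Pr(N_T>T^2)\to0$ and
\[
\E\min(N_T,T^2)=(1+o(1))\,\frac{(s-1)vm}{\delta}\bigl(1-e^{-\tau/(s-1)}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\kappa_1<\kappa<\kappa_2$ so that
\[
(1+\varepsilon)\kappa_1\ge(1+\varepsilon/2)\kappa,\qquad (1-\varepsilon)\kappa_2\le(1-\varepsilon/2)\kappa .
\]
Then $\kappa_1\ge3\kappa/4$. We take $C_*$ large and $c_*$ small, in particular $c_*<c_0/4$. By (\ref{die}) we have $\log Q\le Cm$, and so $\omega^2=O(m/T)$.

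(a) For $D\le(1-\varepsilon)D^*$, (\ref{rate}) gives $a_+(D)\ge cT^{-1+\varepsilon/2}$. Also $a_-(D)\ge1/s$, because $\xi=0$ has probability $1/s$. Both quantities are much larger than $(D+1)^2\omega^2=O(m^3T^{-1}\log^2T)$. Now apply (\ref{flux}).

(c) For an integer $\ell\ge1$ put $n=\lceil2\ell T\rceil$. Let $S_\ell$ be the first time at which either an addition at depth at least $\ell$ is accepted, or the number of additions exceeds $n$. Before $S_\ell$, additions at smaller depth occur at a rate at most $\ell$. A Poisson tail bound, (\ref{count}) and (\ref{rate}) give
\begin{equation}\label{stop}
\Pr(S_\ell\le T)\le e^{-\ell T/3}+C\ell Tm\,e^{-\kappa_1\ell/m}+C(\ell T)^2e^{-c_0m}.
\end{equation}
This tends to 0 for $\ell=\lceil(1+\varepsilon)D^*\rceil$.

Additions at depth 0 form a Poisson process of rate $a_0$. Those which have met no removal trial are still present. Hence, for $t\le T$,
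\begin{equation}\label{low}
N_t\text{ dominates a Poisson variable of mean }a_0e^{-\tau}t .
\end{equation}
Together with the bound on $I$ by the birth depths, this proves (c).

For the rest of the proof put $\ell=\lceil4D^*\rceil$, $n_1=\lceil2\ell T\rceil$ and $S=S_\ell$. By (\ref{stop}), $\Pr(S\le T)=o(1/T)$.

(b) The first claim follows from (a) and $J_-(D)\le\tau/T$. Now let $(1+\varepsilon)D^*\le D\le c_*T$. Sizes above $n_1$ occur only if $S\le T$, so (\ref{count}) gives
\[
TJ_+(D)\le C(n_1+1)\bigl(T^{-1-\varepsilon/2}+e^{-c_0m}\bigr)+T\Pr(S\le T)\to0 .
\]
A removal with $\xi=0$ is always accepted. By (\ref{low}), $TJ_-(D)\ge(\tau/s)\bar P(N>D)\ge\tau/(3s)$ for large $m$.

(d) Fix $u\in(0,1]$. Apply (\ref{flux}) with time horizon $uT$. The mean rate of additions at depths below $\ell$ is
\[
\sum_{D<\ell}a_+(D)+O\bigl(\ell^2\sqrt{m/T}\bigr)=m(v+o(1)),
\]
where we used Lemma~\ref{l1} and dominated convergence. Stopping at $S$ changes the mean number of additions by at most $1+\ell T\Pr(S\le T)$. So the mean number of additions up to time $uT\wedge S$ is $(vu+o(1))mT$.

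The total rate of removals is $\delta\Lambda(W)$, where $\Lambda(W)=\sum_{D<|W|}\alpha_-(W_D)$. We compare $\Lambda$ with $\chi_m|W|$, where $\chi_m=\Pr(L_\ell=0)$. By (\ref{chi}), $\chi_m\to1/(s-1)$.

Let $W$ be a random word of length $n\le n_1$. For $D\ge\ell$ replace $\alpha_-(W_D)$ by the $\eta$-probability that the damage dies within the first $\ell$ nodes of $W_D$. This can only lower the term. By (\ref{rate}) and (\ref{late}), the mean total loss is $O(n_1T^{-3}+n_1^2e^{-c_0m})=o(1)$. The new terms have mean $\chi_m$, and each depends on $\ell$ consecutive nodes, so their sum has variance at most $2\ell n$. Therefore $\E_\mu|\Lambda-\chi_mn|=O(\ell\sqrt T)$. By (\ref{dom}),
\[
\delta\,\E\int_0^{T\wedge S}|\Lambda-\chi_mN_t|\,dt=O\bigl(\delta n_1\ell\sqrt T\bigr)=o(mT).
\]

Consequently $y_m(u)=\E N_{uT\wedge S}/(mT)$ is uniformly bounded and satisfies
\[
y_m(u)=vu-\frac{\tau}{s-1}\int_0^uy_m+o(1)
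\]
for each $u$. Gronwall's inequality and dominated convergence give
\[
y_m(1)\to\frac{(s-1)v}{\tau}\bigl(1-e^{-\tau/(s-1)}\bigr).
\]
Finally, $n_1+1\le T^2$, so $\E\min(N_T,T^2)$ differs from $\E N_{T\wedge S}$ by at most $T^2\Pr(S\le T)=o(T)$.
\end{proof}

The proofs of (c) and of the statement on $J_+$ in (a) also apply to $\delta=0$.

Since removal trials are rare, it is no surprise that additions prevail at depth 0. The content of (b) is the depth at which the balance reverses, which is $(1+o(1))(m/\kappa)\log(1/\delta)$. Part (d) shows that, as $\tau$ increases, the size saturates at $(s-1)vm/\delta$. Deep removals fade out with a constant probability, while the total rate of additions stays near $vm$. Ref.~\cite{G08} observed such an arrest of growth under cost, and proposed this mechanism for it.

\section{Role of Cost and a Second Complexity Threshold}

We now fix the number of outputs and let the network grow without bound.

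\begin{theorem}\label{t3}
Consider the serial aggregate with $\delta=0$ and any $s,m\ge2$, $1\le b<m$. Let $\mathcal K_n$ be the rank correlation at size $n$.
\begin{enumerate}
\item[(a)] With cost, $\E(1-\mathcal K_n)=O(1/n)$, and $J_+(D)\to a_+(D)$ for every $D$ as $T\to\infty$.
\item[(b)] Without cost, that is, when additions are accepted with probability $A_-(L)$, we have $\mathcal K_n\to0$ in probability.
\item[(c)] With cost, under the assumptions of (\ref{rate}), there is $c>0$ such that for large $m$ the limiting rates in (a) satisfy
\[
\sum_{D\ge D_1}a_+(D)\ge c\sum_{D\ge0}a_+(D),\qquad D_1=\lceil e^{c_0m/2}\rceil .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Each size $n$ is visited once. Let $d_n$ be the depth of the addition made at that size. At size $n$ we have $I=d_0+\dots+d_{n-1}$.

(a) By (\ref{count}) with $T\to\infty$, $\Pr(d_n=D)\le a_+(D)/a_0$ for every $n$. By (\ref{die}), $Q<\infty$. Hence $\E I=O(n)$, and $\omega\to0$ in (\ref{flux}).

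(b) Inequality (\ref{dom}) holds for this rule too. Call a word of length $n$ bad if some initial damage at some depth $D\ge\sqrt n$ reaches the outputs. By (\ref{die}), bad words have $\mu$-probability at most $Cne^{-c\sqrt n}$, with constants depending on $s$ and $m$. The total rate out of a word is at most $n+1$. So, by (\ref{dom}), the network of size $n$ is bad with probability at most $Cn^2e^{-c\sqrt n}$.

In a word which is not bad, all but $\lceil\sqrt n\rceil$ gaps accept additions at rate exactly 1. The conditional mean of $d_n$ given the past is then $n/2+O(\sqrt n)$. The martingale part of $I$ has variance $O(n^3)$. Thus $I/n^2\to1/4$ in probability, as claimed.

(c) By (\ref{rate}), $\sum_{D<D_1}a_+(D)\le Cm$. By (\ref{chi}), the damage is alive at step $D_1$ with probability at least $1/3$. By (\ref{die}) it dies later, and before that it must be in one of the states $(0,1)$, $(1,0)$, $(1,1)$. From each of them it is in $(0,1)$ after at most one step with probability at least $\bar p^2/2$. It stays there for at least $M$ steps on average. Hence $\sum_{D\ge D_1}a_+(D)\ge cMA_+(1)$.
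\end{proof}

Parts (a) and (b) show that in this model the cost decides whether recapitulation survives in a large network. Part (c) shows that some upper limit on $T$ is needed in Theorem~\ref{t2}(c). The complexity threshold of Ref.~\cite{G08} is a lower limit on the size. There is also an upper one, beyond which a positive share of additions lies exponentially deep. Their damage first explodes and then shrinks, by a rare fluctuation, just before the outputs.

\section{Terminal Modifications in the Aggregate with Feedbacks}

We now allow a new node on any two links. A network has $n$ labelled nodes with two ports each, and a port has one incoming and one outgoing link. The wiring distributes the $2n$ ports among $m$ ordered lists, which are the wires. There are $m+2n$ links and $m(m+1)\cdots(m+2n-1)$ wirings. The signals are consistent with all tables, and we again use centred tables. The depth of a link is the least number of nodes on a directed path from it to an output.

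We start from the empty network. Each link $e$ receives trials at rate 1. A randomly chosen port of a new node is put on $e$, and its other port on a uniform one of the resulting $m+2n+1$ links. The node gets a uniform rank among the labels. Its centred table is uniform. It passes the second signal and changes the first one by a uniform $\xi\in\Z_s$.

The damage is followed from node to node, each node being evaluated once, as in the algorithm of Ref.~\cite{G08}. We call it \emph{small} if it reaches at most $k$ nodes, reaches none of them twice, and does not return to the node where it started. The new signals are then consistent again. A trial with small damage is accepted with probability $A_+(L)$, and all other trials are rejected. Let $J(D)$ be the mean rate, over $[0,T]$, of accepted trials on links of depth $D$.

\begin{theorem}\label{t4}
For all $s,m\ge2$, $1\le b<m$ and $D\ge0$,
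\[
\lim_{k\to\infty}\lim_{T\to\infty}J(D)=m\,a_0\,(2/s)^D,\qquad a_0=(1-b/m)/s .
\]
For each $k$, the number of links of depth $D$ equals $m2^D$ with $\bar P$-probability tending to 1. Thus the limiting acceptance probability at depth $D$ is $a_0s^{-D}$.
\end{theorem}

\begin{proof}
Constants may depend on $s,m,b,k$.

\emph{Balance.} Let $\mu_n$ be the uniform law of wirings and centred tables. Put $\tilde\mu=\gamma_n\mu_n$ on networks with $n$ nodes, where $\gamma_0=1$ and $\gamma_{n+1}=\gamma_n(m+2n)/(2n+2)$. Then $1\le\gamma_n\le(n+1)^m$.

For a link $e$ of a network $W$, let $\alpha(e)$ be the mean over $\xi$ of $A_+(L)\mathbf 1_{\text{small}}$, when the damage $\xi$ is put directly on $e$. Here the starting node is the one which $e$ leaves. The involution of Lemma~\ref{l2} still applies: after recentring the reached nodes, the damage $-\xi$ is small and follows the same tree.

Let $W$ have $n+1$ nodes, and let $e$ leave one of them. For each $\xi$ with small damage, exactly one trial produces $W$ with that node new and with damage $\xi$ on $e$. Its port, second link and label are chosen with probability $1/[2(m+2n+1)(n+1)]$. The number of wirings grows by the factor $(m+2n)(m+2n+1)$. By the choice of $\gamma_n$, these trials have total flow $\tilde\mu(W)\alpha(e)$.

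Small damage occupies at most $2k+1$ links, and it is unaffected if the second port lands elsewhere. So the flow out of $W$ is at least $\tilde\mu(W)(1-C/(|W|+1))\sum_e\alpha(e)$. Only links of depth at most $k$ can accept a trial, and there are at most $m2^{k+1}$ of them. Hence the inflow exceeds the outflow by at most $C\tilde\mu(W)/(|W|+1)$.

\emph{Entropy.} The total rate of additions is at most $C$. Trials on output links give a rate of at least $ma_0/2$. So $N_t$ lies between two Poisson processes, and $\int_0^t\E(N_u+1)^{-1}du\le C\log(2+t)$.

Use (\ref{ent}) with $\tilde\mu$ in place of $\mu$. The entropy of $N_t$ and $\E\log\gamma_{N_t}$ are both $O(\log(2+t))$. We obtain two bounds:
\begin{enumerate}
\item[(i)] The relative entropy of $P_t(\cdot\,|N_t=n)$ with respect to $\mu_n$, averaged over $n$, is at most $C\log(2+t)$.
\item[(ii)] The sum of squares in (\ref{ent}) has time average $O(T^{-1}\log T)$.
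\end{enumerate}

\emph{The bulk is random.} Under $\mu_n$, the neighbourhood of fixed radius $R$ of a uniform link converges to a tree whose nodes have two inputs, two outputs and independent uniform tables. Exchanging two ports or changing one table alters a bounded number of such neighbourhoods. By the bounded differences inequality for permutations and independent variables \cite{McD}, the frequency of each neighbourhood deviates from its limit by a fixed amount with probability at most $e^{-cn}$.

An event of $\mu_n$-probability at most $e^{-cn}$ has probability at most $(H+\log2)/(cn)$ under a law of relative entropy $H$. Since $N_t$ grows linearly, (i) shows that the frequencies have the same limits in probability under $\bar P$.

\emph{The terminal part is random.} Let $U$ add a node with a uniform table, with its first port on a uniform output link and its second port on a uniform link other than the new output link. Accepted additions of this form have rates
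\[
\Gamma_0(V,W)=ma_0\frac{m+2|V|}{m+2|V|+1}\,U(V,W).
\]
By (ii) and the Cauchy--Schwarz inequality, the measures $P_t(V)\Gamma_0(V,W)$ and $\tilde\mu(V)\Gamma_0(V,W)f(W)$ differ by $o(1)$ in total variation, on time average.

Sum both over $V$. The first gives $ma_0\,UP_t+o(1)$. By the balance calculation, the second gives $a_0P_t(W)$ times the number of nonempty wires of $W$. That number is $m$ with probability tending to 1. Hence $\|\bar P-U\bar P\|\to0$ in total variation, and so $\|\bar P-U^\ell\bar P\|\to0$ for every fixed $\ell$.

Under $U^\ell\bar P$ with $\ell$ large, every wire ends in more than $R$ new nodes with probability close to 1. The second ports of the new nodes lie on asymptotically independent uniform links of the bulk. These links are far from each other and from the outputs with probability tending to 1, because the degrees are bounded. Let $T\to\infty$ and then $\ell\to\infty$. We conclude that under $\bar P$ the neighbourhood of radius $R$ of the outputs converges to $m$ disjoint trees with independent uniform tables.

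\emph{Acceptance on the trees.} Take $R>D+k+1$. The trees have $m2^D$ links of depth $D$, and each such link has a single path to an output. The second port of a trial meets the explored part with probability tending to 0.

For acceptance we need $\xi\ne0$, and each of the $D$ nodes on the path must pass the damage along it. This has probability $p^{D+1}$. The other output of each of these nodes leads into a separate binary tree, where the damage must die out, with at most $k$ nodes reached in total. A damaged link there has a binomial $(2,p)$ number of damaged successors, so its avalanche dies with probability $q$. As $k\to\infty$, each side tree therefore contributes the factor $\bar p+pq=1/(s-1)$. Exactly one output changes, and the acceptance probability is
\[
A_+(1)\,p^{D+1}(s-1)^{-D}=a_0s^{-D}.\qedhere
\]
\end{proof}

The limiting rates $ma_0(2/s)^D$ are summable over $D$ exactly when $s\ge3$, that is, when $w>1$. In that case the limiting profile of additions is geometric, with mean depth $2/(s-2)$. For Boolean networks, which are critical here, all depths receive additions at the same limiting rate.

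\section{Conclusion}

The argument of Ref.~\cite{G08} goes from the damage distribution of a network to terminal modifications, then to predominance of additions, and then to recapitulation. Under the rules stated here, each of these effects can be derived for the evolving network itself. The reason is that accepted changes leave the law of the centred tables in balance, so the evolved network transmits damage like a random one even though its history is strongly ordered.

The derivation gives the decay rate $(s-2)/(s-1)$, the depth at which removals take over, the final size, and the law $s^{-D}$ for networks with feedbacks. It also shows that recapitulation in the serial aggregate depends on the cost of additions, and that additions cease to be exclusively terminal in exponentially large networks.

The balance identity uses the fact that the initial damage is independent of the wiring of the new node, and that neither the ideal vector nor a removal remembers earlier changes. Such memory is a natural candidate for the cause of the growth seen in simulation when additions and removals are equally frequent. That case remains open.

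\end{document}
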